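\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\nabla\!\cdot\!}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Weak--Strong Uniqueness for the Thin-Film Equation]{Weak--Strong Uniqueness and Analyticity up to the Interface for the Thin-Film Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\partial_t h+\nabla\cdot(h\nabla\Delta h)=0$ in $\R^n$, $n\geq1$, with zero contact angle. For initial values whose square root is a small Lipschitz perturbation of $(y_n)_+$, John constructed a global solution with analytic level sets and proved that it is unique in a small ball of a scale invariant space. We show that it is unique among all nonnegative weak solutions with zero contact angle, locally finite dissipation and at most quartic growth in the mean. The competing solution is not assumed to be small or continuous, to have a regular support, or to satisfy an energy inequality. We also show that the solution is analytic in all variables up to the free boundary, which settles a problem left open by John. Uniqueness follows from a relative energy that charges the mass on the dry set, and from a Bernis-type inequality which implies that every weak solution obeys the local energy identity. The same tools give weak--strong uniqueness and stability for classical droplets of arbitrary shape.
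\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
The height $h\geq0$ of a thin viscous film driven by surface tension is modelled by $\partial_th+\dv(h^m\nabla\Delta h)=0$. This paper is about the linear mobility $m=1$, which arises in the Hele-Shaw cell:
\begin{equation}\label{tfe}\tag{tfe}
\partial_th+\dv(h\nabla\Delta h)=0\quad\text{in }(0,T)\times\R^n,\qquad h(0)=h_0 .
\end{equation}
Formally, the surface energy $\frac12\int|\nabla h|^2$ decreases at the rate $\int h|\nabla\Delta h|^2$, called the dissipation. The equation degenerates on the dry set $\{h=0\}$, and a condition on the contact angle has to be added at the free boundary. We consider complete wetting, where this angle is zero.

\subsection{The background}
Nonnegative weak solutions were constructed in \cite{BF90,BBD95,BP96} in one dimension and in \cite{DGG98,MMS09} in several dimensions. Beretta, Bertsch and Dal Passo \cite{BBD95} showed that they are not unique if the contact angle is left free. They asked whether the zero contact angle condition, in the form $h(t)\in C^1$ for almost every $t$, selects a unique solution. According to \cite{TC26} this question is still open.

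Most known uniqueness theorems compare solutions whose free boundaries both have a prescribed structure. Giacomelli, Kn\"upfer and Otto \cite{GKO08} treated perturbations of the steady state $(y_n)_+^2$ for $n=1$. John \cite{J15} treated all dimensions, assuming only that $\nabla\sqrt{h_0}$ is uniformly close to $e_n$ on $\{h_0>0\}$. His solution is unique among those for which $\nabla\sqrt h$ stays close to $e_n$ and a weighted $L^p$ norm of the derivatives of $\sqrt h$ up to order four is small. Seis \cite{S18} obtained the analogous result near the self-similar droplet; for other mobilities see \cite{GP18,GW23}. In one dimension, Taranets and Chugunova \cite{TC26} recently replaced smallness by pointwise conditions on $hh_{yy}/h_y^2$ near the contact points, imposed on both solutions. A result of a different kind is due to Majdoub, Masmoudi and Tayachi \cite{MMT18}, who used an entropy estimate to prove uniqueness for $n=1$ when the initial value is a Dirac mass.

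As for regularity, the solutions of \cite{J15,S18} are analytic in time and in the directions tangential to their level sets, and those of \cite{S18} are shown to be smooth up to the free boundary. Analyticity in the remaining direction is stated as an open problem in \cite[Section 4.1]{J15}.

\subsection{Outline}
We remove the structural assumptions on the competing solution, and we prove analyticity in all variables. Our solution concept is the following.

\begin{defin}\label{weak}
Let $0<T<\infty$ and $0\leq h_0\in L^1_{loc}(\R^n)$. A function $h\geq0$ is a weak solution on $(0,T)$ with initial value $h_0$ if there is a vector field $j$, vanishing on $\{h=0\}$, such that:
\begin{enumerate}
\item[i)] $h\in L^\infty(0,T;L^1(B))$ and $j\in L^2((0,T)\times B)$ for every ball $B$;
\item[ii)] for almost every $t$ we have $h(t)\in H^2_{loc}(\R^n)$ and
\begin{equation}\label{flux}
\nabla(h\Delta h)-\Delta h\,\nabla h=\sqrt h\,j\quad\text{in }\mathcal D'(\R^n);
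\end{equation}
\item[iii)] $\iint(h\,\partial_t\varphi+\sqrt h\,j\cdot\nabla\varphi)+\int h_0\,\varphi(0)=0$ for all $\varphi\in C_c^\infty([0,T)\times\R^n)$.
\end{enumerate}
\end{defin}

Identity \eqref{flux} gives a meaning to $j=\sqrt h\,\nabla\Delta h$, so i) says that mass and dissipation are locally finite. The condition $h(t)\in H^2_{loc}$ expresses the zero contact angle, and no integrability in time of this norm is required. For $n=1$, ii) follows from the $C^1$ condition of \cite{BBD95}; see Lemma \ref{oned}.

We call $h_0\not\equiv0$ \emph{$\eps$-flat} if $\sqrt{h_0}$ is Lipschitz on $\R^n$ and $|\nabla\sqrt{h_0}-e_n|\leq\eps$ almost everywhere on $\{h_0>0\}$. These are the initial values of \cite{J15}.

\begin{thm}\label{main}
There are $\eps_0,c,C>0$, depending only on $n$, with the following property. Let $h_0$ be $\eps$-flat with $\eps\leq\eps_0$, and let $h^*$ be the global solution constructed in \cite{J15}.
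\begin{enumerate}
\item[a)] For every $T<\infty$, $h^*$ is the only weak solution $h$ on $(0,T)$ with initial value $h_0$ and
\begin{equation}\label{growth}
\Lambda:=\limsup_{R\to\infty}R^{-n-4}\esssup_{0<t<T}\int_{B_R}h(t)\,dy<\infty .
\end{equation}
\item[b)] The restriction of $\sqrt{h^*}$ to $\{h^*>0\}$ extends to a function $\omega$ which is real analytic in $(t,y)$ on
\[
\bigl\{(t,y)\mid t>0,\ \operatorname{dist}(y,\{h^*(t)>0\})<c\sqrt t\,\bigr\}
\]
and satisfies $|\nabla\omega-e_n|\leq C\eps$ there.
\end{enumerate}
\end{thm}

The solution $h^*$ grows quadratically, whereas \eqref{growth} allows quartic growth. In the uniqueness argument, smallness of $\eps$ compensates for the roughness of $h_0$. If the reference solution is smooth up to $t=0$, no smallness is needed.

\begin{defin}\label{classical}
Let $I$ be an interval. A function $H\geq0$ on $I\times\R^n$ is a classical solution if it solves the equation on $\{H>0\}$ and if $H=\omega_+^2$ on a relatively open neighborhood of the closure of $\{H>0\}$, where $\omega$ is smooth and $\nabla\omega\neq0$ on $\{\omega=0\}$.
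\end{defin}

\begin{thm}\label{droplet}
Let $H$ be a classical solution on $[0,T]$ with bounded support. Let $h$ be a weak solution on $(0,T)$ with $\nabla h_0\in L^2(\R^n)$ and $M=\esssup_t\int h(t)<\infty$. Then
\[
\mathcal E(t)=\int_{\R^n}|\nabla h(t)-\nabla H(t)|^2+\int_{\{H(t)=0\}}h(t)
\]
satisfies $\mathcal E(t)\leq C(H,M)\,\mathcal E(0)$ on $[0,T]$. In particular, $h=H$ if $h_0=H(0)$.
\end{thm}

Theorem \ref{droplet} applies, for instance, to the solutions of \cite{S18} started at a positive time. For the Cauchy problem with $m=1$, the two theorems answer the question of \cite{BBD95} affirmatively for flat initial values, and for droplets as long as a classical solution exists. We make no claim about other initial values, such as those with a waiting time.

In section \ref{fixed} we recall the result of \cite{J15} that we use and obtain Theorem \ref{main} b) by solving the equation as a Fuchsian system in the normal variable. This is a singular Cauchy problem in the spirit of \cite{BG76}, which we treat with weighted norms as in \cite{W85}. An argument of Cauchy--Kovalevskaya type for an elliptic free boundary problem appears in \cite{FK23}.

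Section \ref{weaksol} deals with arbitrary weak solutions. We show that the dissipation controls $D^2h$ in $L^3$. In one dimension this is an inequality of Bernis \cite{B96}; its extension to higher dimensions by Gr\"un \cite{G01} concerns a range of exponents $m>1$. Commutator estimates as in \cite{DL89,CET94} then give the energy identity, from which we derive an identity for a relative energy. Relative energies for capillary flows, with reference solutions that have no free boundary, were developed in \cite{GLT17,LT17}. The additional term that we place on the dry set has a precedent in the entropy relative to the self-similar profile \cite{CT02}. Here it is adapted to an arbitrary moving interface.

Section \ref{mainresults} contains the uniqueness arguments. The longer proofs of the auxiliary results are collected in section \ref{proofs}. Unless stated otherwise, constants depend only on $n$ and on the order of the derivatives involved.

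\section{Transformation onto a fixed domain}\label{fixed}

\subsection{The perturbation equation}
Let $h_0$ be $\eps$-flat with $\eps$ small. Where it is positive, $\sqrt{h_0}$ increases in all directions of a wide cone around $e_n$. Hence $\{h_0>0\}$ is the region above a $C\eps$-Lipschitz graph, and $\sqrt{h_0}(x',x_n+u_0(x))=x_n$ defines a function $u_0$ on $\R^n_+=\{x_n>0\}$ with $|\nabla u_0|\leq C\eps$. The von Mises transformation
\begin{equation}\label{mises}
\sqrt h\,\bigl(t,x',x_n+u(t,x)\bigr)=x_n
\end{equation}
turns the equation on $\{h>0\}$ into
\begin{equation}\label{pe}\tag{pe}
x_n\partial_tu+x_n^3\Delta^2u+6x_n^2\partial_n\Delta u+2x_n\Delta u+4x_n\partial_n^2u=F[u]\quad\text{in }(0,\infty)\times\R^n_+ ;
\end{equation}
see \cite[Lemma 1, Remark 1]{J15}, where the equation is divided by $x_n$. With the notation
\[
U_\alpha=x_n^{|\alpha|-1}\partial_x^\alpha u ,
\]
$F[u]$ is a finite sum of terms $b(\nabla u)U_{\alpha^1}\cdots U_{\alpha^i}$ with $i\geq1$, $|\alpha^\nu|\geq2$ and $\sum_\nu(|\alpha^\nu|-1)\leq3$. Each $b$ is a polynomial in $\nabla u$ and $(1+\partial_nu)^{-1}$, and $b(0)=0$ if $i=1$. The natural length at time $t$ is
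\[
\ell(t,x)=t^{1/4}(\sqrt t+|x_n|)^{1/2}.
\]

\begin{thm}[{John \cite[Theorem 3, Proposition 9]{J15}}]\label{john}
Let $p=n+5$. There are $C,R_0>0$ such that, for small $\eps$, \eqref{pe} has a solution $u$ with $u(0)=u_0$ and the following properties. For all $l\geq0$ and all multi-indices $\alpha'$,
\begin{equation}\label{tangential}
t^{l+|\alpha'|/2}\,|\partial_t^l\partial_{x'}^{\alpha'}\nabla u|\leq C\eps\,R_0^{-l-|\alpha'|}\,l!\,\alpha'! ,
\end{equation}
with $C$ independent of $l$ and $\alpha'$. For all $t_0>0$, $x^0\in\R^n_+$ and $\ell=\ell(t_0,x^0)$, the $L^p$ mean of
\begin{equation}\label{Xp}
\frac{t_0}{\ell}\bigl(|\partial_tu|+x_n^2|D^4u|\bigr)+\sqrt{t_0}\,x_n|D^3u|+\ell\,|D^2u|
\end{equation}
over $(t_0/2,t_0)\times(B_\ell(x^0)\cap\R^n_+)$ is at most $C\eps$.
\end{thm}

In \cite{J15} the last bound is written with intrinsic balls, which is equivalent by a finite covering. The solution $h^*$ is defined from $u$ by \eqref{mises} and extended by zero.

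\subsection{Analyticity in all variables}

\begin{prop}\label{analytic}
There is $c_1>0$ such that, for small $\eps$, the function $u$ extends to a real analytic function on $\{t>0,\ x_n>-c_1\sqrt t\,\}$, and
\begin{equation}\label{ubounds}
|\partial_t^l\partial_x^\alpha u|\leq C\eps\,t^{-l}\ell^{1-|\alpha|}\qquad\text{for }l+|\alpha|\geq1 .
\end{equation}
\end{prop}

Since $|\nabla u|\leq C\eps$, the equation
\begin{equation}\label{omega}
y_n=\omega+u(t,y',\omega),\qquad\omega>-c_1\sqrt t,
\end{equation}
defines an analytic function $\omega(t,y)$ with $|\nabla\omega-e_n|\leq C\eps$. Its domain contains the set $\{y_n>u(t,y',0)-\frac12c_1\sqrt t\,\}$, and $h^*=\omega_+^2$ there. In particular, $h^*$ is a classical solution on $(0,\infty)$.

\subsection{Extension of the curvature}
Let $H$ be a classical solution on $I$. An \emph{extended curvature} for $H$ is a function $Q\in C^\infty(I\times\R^n)$ with $Q=\Delta H$ on $\{H>0\}$. We write
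\[
V=\nabla Q,\qquad\chi=\mathbf 1_{\{H=0\}} .
\]
The function $H$ belongs to $W^{2,\infty}_{loc}$ in space and time, and in the sense of distributions
\begin{equation}\label{transport}
\Delta H=(1-\chi)Q,\qquad\partial_tH+\dv(HV)=0,\qquad\partial_t\chi+V\cdot\nabla\chi=0 .
\end{equation}
For the last identity, divide the second one by $2\omega$ on $\{\omega>0\}$. This gives $\partial_t\omega+V\cdot\nabla\omega=-\frac12\omega\Delta Q$, and the right hand side vanishes at the free boundary. By \eqref{transport}, $H$ is a weak solution with $j=\sqrt H\,V$ on every compact subinterval of $I$.

\begin{lemma}\label{reference}
Let $t_0\geq0$ and $H(t)=h^*(t_0+t)$. Put $d(y)=y_n-u(t_0,y',0)$ and $\rho=\sqrt t+d_+$. Then $H=0$ where $d\leq-\sqrt t$, and $H$ has an extended curvature on $(0,\infty)$ such that
\begin{gather}
H\leq C\rho^2,\qquad|\nabla H|\leq C\rho,\qquad|D^2H|\leq Ct^{-1/4}\rho^{1/2},\label{Hbounds}\\
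|\nabla Q|\leq C\eps t^{-1/2},\qquad|D^2Q|\leq C\eps t^{-3/4}\rho^{-1/2},\qquad|D^3Q|\leq C\eps t^{-1}\rho^{-1},\label{Qbounds}\\
\rho\leq2\sqrt t,\qquad1\leq Q\leq3,\qquad|\partial_tQ|\leq C\eps t^{-1}\qquad\text{on }\{H=0\}.\label{drybounds}
\end{gather}
The constants do not depend on $t_0$.
\end{lemma}

\begin{proof}
Integrating \eqref{ubounds} in time gives $|u(t_0+t,x)-u(t_0,x)|\leq C\eps(\sqrt t+x_n)$ for $x_n\geq0$. Hence $|d-\sqrt H|\leq C\eps(\sqrt t+\sqrt H)$ on the support of $H$. So the free boundary lies in $\{|d|\leq C\eps\sqrt t\}$, and $\rho$ is comparable to $\sqrt t+\sqrt H$.

Suppose first that $t_0=0$. Implicit differentiation of \eqref{omega}, with time measured in units of $t$ and length in units of $\ell=\ell(t,y',\omega)$, shows that $\omega-y_n$ also satisfies \eqref{ubounds}. This gives \eqref{Hbounds}. Since $\Delta\omega^2=2|\nabla\omega|^2+2\omega\Delta\omega$ and $\ell\leq C\rho$, we also get
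\[
|\partial_t^lD^i(\Delta\omega^2-2)|\leq C\eps\,t^{-l}\rho\,\ell^{-i-1},\qquad\ell^2\sim\sqrt t\,\rho .
\]
Choose a smooth $\beta$ with $\beta=0$ on $(-\infty,-c_1/2]$ and $\beta=1$ on $[0,\infty)$. Set $Q=2+\beta(\omega/\sqrt t)(\Delta\omega^2-2)$, and $Q=2$ outside the domain of $\omega$. As $\ell\sim\rho\sim\sqrt t$ where $\omega\leq0$, we obtain \eqref{Qbounds} and \eqref{drybounds}.

If $t_0>0$, use $Q(t_0+t)$. With $\sqrt t+\sqrt H$ in place of $\rho$, the bounds for $D^2H$ and the derivatives of $Q$ are nonincreasing in $t$ at fixed $H$, so they survive the shift. The other two bounds follow from $\sqrt H\leq C\rho$ and $|\nabla H|\leq C\sqrt H$.
\end{proof}

\section{Weak solutions}\label{weaksol}

\subsection{Preliminaries}
We first relate Definition \ref{weak} to the usual setting in one dimension, where the flux is defined on the positivity set only.

\begin{lemma}\label{oned}
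Let $0\leq h\in C^1(\R)\cap H^3_{loc}(\{h>0\})$ and suppose that $j=\mathbf 1_{\{h>0\}}\sqrt h\,h'''\in L^2_{loc}(\R)$. Then $h\in H^2_{loc}(\R)$ and \eqref{flux} holds.
\end{lemma}

From now on we write $w=\sqrt h$ and $q=\Delta h$. The next result is a statement at fixed time.

\begin{prop}\label{bernis}
Let $0\leq h\in H^2_{loc}(\R^n)$ satisfy \eqref{flux}, where $j\in L^2_{loc}$ vanishes on $\{h=0\}$. Then $h\in W^{2,3}_{loc}$, $w\in W^{1,6}_{loc}$ and $\nabla(wq)=j+q\nabla w$. For all concentric balls $B_r\subset B_{2r}$,
\begin{equation}\label{bernisineq}
\int_{B_r}\Bigl(|D^2h|^3+|\nabla w|^6+\frac{|\nabla h|^3}{r^3}+\frac{h^3}{r^6}\Bigr)\leq C\int_{B_{2r}}|j|^2+\frac C{r^{2n+6}}\Bigl(\int_{B_{2r}}h\Bigr)^3 .
\end{equation}
\end{prop}

\subsection{Energy estimates}
For a weight $\eta=\eta(y)$ put $\cR v=\Delta v\,\nabla\eta+\nabla(\nabla\eta\cdot\nabla v)$.

\begin{prop}\label{energy}
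Every weak solution has a representative in $C([0,T];H^1_{loc}(\R^n))$ with $h(0)=h_0$. For $\eta\in C_c^\infty(\R^n)$ the local energy is absolutely continuous on $[0,T]$, and
\begin{equation}\label{energyid}
\frac d{dt}\,\frac12\int\eta|\nabla h|^2=-\int\eta|j|^2-\int wj\cdot\cR h .
\end{equation}
\end{prop}

We always use this representative.

\begin{cor}\label{cacc}
For every weak solution, every $t\leq T$ and all concentric balls $B_r\subset B_{2r}$,
\[
\sup_{s\leq t}\int_{B_r}|\nabla h(s)|^2+\int_0^t\!\!\int_{B_r}|j|^2\leq C\int_{B_{2r}}|\nabla h_0|^2+\frac{Ct}{r^{2n+6}}\sup_{s\leq t}\Bigl(\int_{B_{2r}}h(s)\Bigr)^3 .
\]
\end{cor}

Condition \eqref{growth} is the analogue of the growth condition of \cite{BCP84} for the porous medium equation. For the initial values considered here it improves itself to a scale invariant bound whose constant does not depend on the solution.

\begin{prop}\label{apriori}
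There are $c_2,C>0$ with the following property. Let $h$ be a weak solution satisfying \eqref{growth}, and let $\sqrt{h_0}$ be $2$-Lipschitz. If $0<t\leq T$, $t\Lambda\leq c_2$ and $r\geq\sqrt t+\sqrt{h_0(y)}$, then
\[
\sup_{s\leq t}\int_{B_r(y)}\bigl(h+|\nabla h|^2\bigr)+\int_0^t\!\!\int_{B_r(y)}\Bigl(|j|^2+|D^2h|^3+\frac{|\nabla h|^3}{r^3}+\frac{h^3}{r^6}\Bigr)\leq Cr^{n+2}.
\]
\end{prop}

\subsection{The relative energy}
Let $h$ be a weak solution and $H$ a classical solution with extended curvature $Q$, on a common time interval. Define
\[
f=h-H,\qquad g=\Delta h-Q=\Delta f-\chi Q,\qquad k=j-wV,\qquad e=\tfrac12|\nabla f|^2+\chi Qh .
\]
By \eqref{flux}, Proposition \ref{bernis} and approximation, for almost every $t$ we have
\begin{equation}\label{relflux}
\int wk\cdot X=-\int g\;\dv(hX)\qquad\text{for all compactly supported }X\in W^{1,3}.
\end{equation}
The function $\Delta H$ jumps at the free boundary of $H$, so differentiating $\int|\nabla f|^2$ in time produces a term concentrated there. The second part of $e$ cancels this term.

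\begin{prop}\label{relative}
For $\eta\in C_c^\infty(\R^n)$ the function $\int\eta e$ is locally absolutely continuous in time, and
\begin{equation}\label{re}\tag{re}
\frac d{dt}\int\eta e+\int\eta|k|^2=\int\eta\,\cB+\int e\,V\cdot\nabla\eta-\int wk\cdot S,
\end{equation}
where $S=\cR f-\chi Q\nabla\eta$ and
\[
\cB=-\nabla f\cdot D^2Q\,\nabla f-\tfrac12\Delta Q\,|\nabla f|^2-f\,\nabla f\cdot\nabla\Delta Q+\chi h\,(\partial_tQ+|\nabla Q|^2).
\]
\end{prop}

\section{Main results}\label{mainresults}

\subsection{Weighted estimates}\label{weighted}
Let $H,Q,d,\rho$ be as in Lemma \ref{reference}. Corollary \ref{cacc}, applied from an initial time $s>0$, and \eqref{Hbounds} bound $\int_s^T\int_{B_r}H|V|^2$ uniformly as $s\to0$. Since $H(s)\to H(0)$ locally uniformly, $H$ is a weak solution on $(0,T)$, also when $t_0=0$. It satisfies \eqref{growth} with $\Lambda=0$.

Let $h$ be a weak solution on $(0,\tau)$ with $h(0)=H(0)$ and \eqref{growth}, where $\tau\leq1$ and $\tau\Lambda\leq c_2$. Proposition \ref{apriori} applies to both $h$ and $H$. After a translation we have $d(0)=0$. Since $d$ is $2$-Lipschitz, $\rho\leq3\jy$, where $\jy=(1+|y|^2)^{1/2}$. We put
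\[
\eta=\jy^{-3n-10},\qquad E(t)=\int\eta e,\qquad\cD(t)=\int\eta|k|^2 .
\]
By \eqref{drybounds}, $e$ is comparable to $|\nabla f|^2+\chi h$.

Proposition \ref{apriori} shows that $\eta(|j|^2+h^3+|\nabla h|^3+|D^2h|^3)$ is integrable on $(0,\tau)\times\R^n$, and likewise for $H$. Cutting off at infinity, we may therefore use this $\eta$ in \eqref{re} on $(0,\tau]$ and in the integrations by parts below.

On $B_{\rho(y)/8}(y)$ both $\rho$ and $\eta$ are comparable to their values at the center. By Proposition \ref{apriori} with $r=2\rho(y)$, the mean of $h+|\nabla f|^2$ over this ball is at most $C\rho(y)^2$. A covering with bounded overlap gives
\begin{equation}\label{W}
\int\eta\,\jy^3\rho^{-2}\bigl(h+|\nabla f|^2\bigr)\leq C\qquad\text{for }0<t\leq\tau .
\end{equation}
In particular $\int\eta\jy e\leq C$. Together with the continuity of $h$ and $H$ in $H^1_{loc}$, and with \eqref{drybounds}, this implies
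\begin{equation}\label{E0}
E\leq C,\qquad E(t)\to0\quad\text{as }t\to0 .
\end{equation}

\begin{lemma}\label{hardy}
Let $\sigma=1/(2n+4)$. For $0<t\leq\tau$,
\[
\int\eta\,\rho^{-2}f^2\leq CE\qquad\text{and}\qquad\int\eta f^2\leq Ct^{2\sigma}.
\]
\end{lemma}

\begin{lemma}\label{localization}
For almost every $t\in(0,\tau)$ we have $\bigl|\int wk\cdot S\bigr|\leq\cD+Ct^{-1/4}E$.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}
Part b) follows from Proposition \ref{analytic} and \eqref{omega}, since the free boundary is a $C\eps$-Lipschitz graph. We have also seen that $h^*$ is a weak solution satisfying \eqref{growth}. For uniqueness it suffices to prove $h=H$ in the setting of section \ref{weighted}. Indeed, the admissible length $\tau$ depends only on $n$ and $\Lambda$, so finitely many steps $t_0=0,\tau,2\tau,\dots$ cover $[0,T]$.

By \eqref{re}, \eqref{Qbounds}, \eqref{drybounds} and Lemma \ref{localization},
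\begin{equation}\label{diffineq}
E'\leq C\eps\int\eta\Bigl(\frac{|\nabla f|^2}{t^{3/4}\rho^{1/2}}+\frac{|f||\nabla f|}{t\rho}+\frac{\chi h}t\Bigr)+Ct^{-1/2}E .
\end{equation}
We estimate the right hand side in two ways.

First, by \eqref{W} and \eqref{drybounds}, the first and third terms in the integral contribute at most $Ct^{-3/4}$ and $C$. By \eqref{W} and Lemma \ref{hardy}, the second contributes at most
\[
t^{-1}\Bigl(\int\eta f^2\Bigr)^{1/2}\Bigl(\int\eta\rho^{-2}|\nabla f|^2\Bigr)^{1/2}\leq Ct^{\sigma-1}.
\]
As $\sigma<\frac14$, \eqref{E0} gives $E'\leq Ct^{\sigma-1}$ and then $E(t)\leq Ct^\sigma$.

Second, $\rho\geq\sqrt t$ and the first inequality of Lemma \ref{hardy} turn \eqref{diffineq} into
\[
E'\leq\Bigl(\frac{C_0\eps}t+\frac C{\sqrt t}\Bigr)E,
\]
with $C_0$ depending only on $n$. For $0<s<t\leq\tau$ we conclude that
\[
E(t)\leq C(t/s)^{C_0\eps}E(s)\leq Cs^{\sigma-C_0\eps}.
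\]
If $C_0\eps_0<\sigma$, letting $s\to0$ gives $E(t)=0$. Hence $f=0$ by Lemma \ref{hardy}.\qed

\subsection{Proof of Theorem \ref{droplet}}
Here constants may depend on $H$ and $M$. On the free boundary $\Delta\omega^2=2|\nabla\omega|^2>0$. Choose a smooth cut-off $0\leq\beta\leq1$ which equals $1$ on the support of $H$ and vanishes outside a small neighborhood of it. Then $Q=\beta\Delta\omega^2+1-\beta$ is an extended curvature with $Q\geq c>0$ on $\{H=0\}$. So $\int e$ is comparable to $\mathcal E$. For large $|y|$ we have $H=0$, $Q=1$, $V=0$ and $\cB=0$.

Letting $r\to\infty$ in Corollary \ref{cacc} gives $\nabla h\in L^\infty(0,T;L^2)$ and $j\in L^2((0,T)\times\R^n)$. Thus the time integral of the left hand side of \eqref{bernisineq} is bounded for $r\geq1$. Use \eqref{re} with a cut-off $\eta$ between $B_r$ and $B_{2r}$. By H\"older's inequality,
\[
\int_0^T\!\!\int|wk\cdot S|\leq C\|j\|_{L^2((0,T)\times\{|y|>r\})}\to0\qquad\text{as }r\to\infty .
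\]
Hence $\int e(t)\leq\int e(0)+\int_0^t\int|\cB|$. Take a ball $B$ that contains the support of $\cB(t)$ for all $t$, and also a unit ball $B'$ on which $H$ vanishes for all $t$. By Poincar\'e's inequality,
\[
\int_Bf^2\leq C\int_B|\nabla f|^2+C\Bigl(\int_{B'}h\Bigr)^2\leq C(1+M)\,\mathcal E .
\]
So $\int|\cB|\leq C\mathcal E$, and Gronwall's lemma finishes the proof.\qed

\section{The proofs}\label{proofs}

We begin with the analyticity of the reference solution.

\begin{proof}[Proof of Proposition \ref{analytic}]
Equation \eqref{pe} and all the bounds are invariant under $u\mapsto\lambda^{-1}u(\lambda^2t,\lambda x)$, so we work near $t=1$.

\emph{Step 1: interior estimates.} Fix $x^0\in\R^n_+$, and put $r=\min\{x^0_n,(x^0_n)^{1/2}\}$ and $\vartheta=r^4/(x_n^0)^2$. On $(-\frac12,0]\times B_{1/2}$ let $\tilde u(s,z)$ be $r^{-1}u(1+\vartheta s,x^0+rz)$ minus its mean. By Theorem \ref{john}, the $L^p$ norms of $\partial_s\tilde u$ and of $D^i\tilde u$, $i\leq4$, are at most $C\eps$. For $x_n^0\leq1$ this uses that the rescaling of \eqref{Xp} produces the factor $(x_n^0)^{1-(n+2)/p}\leq1$. Since $p>n+4$, the spatial derivatives of order at most three have parabolic H\"older norms at most $C\eps$.

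A product $U_{\alpha^1}\cdots U_{\alpha^i}$ in \eqref{pe} with $\sum(|\alpha^\nu|-1)=\mu\leq3$ enters the equation for $\partial_s\tilde u$ with the coefficient $(x_n/x_n^0)^{\mu-1}(r/x_n^0)^{3-\mu}$, which is bounded with all its $z$-derivatives. The fourth order part is $(x_n/x_n^0)^2\Delta^2$ up to H\"older coefficients of size $C\eps$. The interior Schauder estimates for parabolic equations \cite{So65}, applied repeatedly, show that $u$ is smooth for $x_n>0$ and
\begin{equation}\label{interior}
|\partial_t^l\partial_x^\alpha u(1,x^0)|\leq C\eps\,\vartheta^{-l}r^{1-|\alpha|}\qquad\text{for }l+|\alpha|\geq1 .
\end{equation}
This proves \eqref{ubounds} on $\{x_n\geq c\sqrt t\}$, for any fixed $c>0$.

\emph{Step 2: complex tangential variables.} Write $z=(t,x')$, $\xi=x_n$ and $\theta=\xi\partial_\xi$. Fix $z_0=(1,x_0')$ and $L\geq2$, and let $0<\xi\leq L$. By \eqref{tangential}, $\nabla u(\cdot,\xi)$ extends holomorphically to a polydisc of fixed radius $2r_0\leq\frac12$ around $z_0$, with a bound $C\eps$ independent of $L$. Expand it in products of Chebyshev polynomials:
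\[
\nabla u(z,e^\lambda)=\sum_{\nu}a_\nu(\lambda)\,T_\nu\bigl((z-z_0)/r_0\bigr).
\]
The disc of radius $2$ contains the Bernstein ellipse with parameter $3$, so $|a_\nu|\leq C\eps3^{-|\nu|}$. The coefficients are integrals over real $z$, where $|\theta^i\nabla u|\leq C_L\eps$ by \eqref{interior}. Hence $|a_\nu^{(i)}|\leq C_L\eps$. The Landau--Kolmogorov inequality on the half-line $\lambda\leq\log L$ gives
\[
\|a_\nu^{(i)}\|_\infty\leq C\|a_\nu\|_\infty^{1/2}\|a_\nu^{(2i)}\|_\infty^{1/2}\leq C_L\eps\,3^{-|\nu|/2}.
\]
So the series for $\theta^i\nabla u$ converges on the product of the ellipses with parameter $\frac32<\sqrt3$. Consequently all $U_\alpha$ with $|\alpha|\geq1$ are smooth in $\xi$, holomorphic in $z$ and bounded by $C_L\eps$ on the polydisc of radius $r_0/3$. By \eqref{pe} the same holds for $\xi\partial_tu$. Normalizing $u(z_0,1)=0$, and integrating first in $z$ at $\xi=1$ and then in $\xi$, we find that it holds for $u$. On the polydisc of radius $r_1=r_0/4$ the $z$-derivatives obey the same bounds, and \eqref{pe} holds there by analytic continuation.

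\emph{Step 3: a Fuchsian system.} Let $U$ be the vector formed by $u$ and the $U_\alpha$ with $1\leq|\alpha|\leq3$. Let $W=(W_1,W_2)=(U_{2e_n},U_{3e_n})$. We have
\[
\theta u=\xi U_{e_n},\qquad\theta U_\alpha=(|\alpha|-1)U_\alpha+U_{\alpha+e_n}.
\]
If $2\leq|\alpha|\leq4$ and $\alpha_i>0$ for some $i<n$, then $U_\alpha=\xi\,\partial_{x_i}U_{\alpha-e_i}$. So, for a component of $U$ whose index $\alpha$ is not a multiple of $e_n$, $\theta U_\alpha$ is $\xi$ times a linear expression in $\partial_zU$. The remaining equations are
\[
\theta U_{e_n}=W_1,\qquad\theta W_1=W_1+W_2,\qquad\theta W_2=2W_2+U_{4e_n}.
\]
Equation \eqref{pe} can be solved for $U_{4e_n}$. The result is $-6W_1-6W_2$, plus terms which are at least quadratic and contain a factor $W_1$ or $W_2$, plus $\xi$ times terms linear in $\partial_zU$. Thus
\begin{equation}\label{fuchs}
\theta U=\bigl(A+N(U)\bigr)U+\xi\,\Psi(U,\partial_zU).
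\end{equation}
Here $N$ and $\Psi$ are holomorphic as long as the components $\nabla u$ of $U$ are small, $\Psi$ is affine in its second argument, $N(0)=0$ and $\Psi(0,0)=0$. The matrices $A$ and $N(U)$ vanish outside the two columns that belong to $W$. The $W$-block of $A$ is
\[
A_0=\begin{pmatrix}1&1\\-6&-4\end{pmatrix},
\]
with eigenvalues $-1$ and $-2$. Hence $A$ is diagonalizable with eigenvalues $0,-1,-2$, and $|s^{-A}|\leq C$ and $|s^{-A_0}|\leq Cs$ for $0<s\leq1$.

Take $L=2$. Since $W$ is bounded, $W(\xi)=\int_0^1s^{-A_0}(\theta W-A_0W)(s\xi)\,\frac{ds}s$. By \eqref{fuchs} this implies
\[
\sup_{(0,\xi]}|W|\leq C\eps\sup_{(0,\xi]}|W|+C\eps\xi .
\]
So $|W|\leq C\eps\xi$, and $\Xi=\partial_\xi U$ is bounded by $C\eps$. The limit $U^0(z)=U(z,0+)$ exists, is holomorphic, and has vanishing $W$-components.

Put $\cH\Xi(\xi)=\int_0^1\Xi(s\xi)\,ds$, so that $U=U^0+\xi\cH\Xi$. Then \eqref{fuchs} reads $\Xi-A\cH\Xi=G$, where $G=N(U)\cH\Xi+\Psi(U,\partial_zU)$. The bounded function $Z=\cH\Xi$ solves $\theta Z=(A-1)Z+G$, so $Z(\xi)=\int_0^1s^{-A}G(s\xi)\,ds$. Therefore $\Xi$ is a fixed point of
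\begin{equation}\label{fixedpoint}
\Xi\mapsto G+A\int_0^1s^{-A}G(s\,\cdot)\,ds,\qquad G=N(U)\cH\Xi+\Psi(U,\partial_zU),\quad U=U^0+\xi\cH\Xi .
\end{equation}

\emph{Step 4: contraction.} For a small $a>0$ let $\mathsf d=r_1-|z-z_0|_\infty-|\xi|/a$ and $\|\Xi\|=\sup\mathsf d^{1/2}|\Xi|$. We consider two Banach spaces with this norm. The space $\mathcal X_\C$ consists of holomorphic functions of $(z,\xi)$ on $\{\mathsf d>0\}$. The space $\mathcal X_\R$ consists of continuous functions on $\{\mathsf d>0,\ \xi\in(0,\infty)\}$ which are holomorphic in $z$.

In both spaces the two integral operators in \eqref{fixedpoint} are bounded independently of $a$, because $\mathsf d(z,s\xi)\geq\mathsf d(z,\xi)$. Cauchy's estimate on discs of radius $\mathsf d/2$ gives $|\partial_z\Xi|\leq C\mathsf d^{-3/2}\|\Xi\|$. Integrating from $0$ to $\xi$, we find
\begin{equation}\label{walter}
|\xi\cH\Xi|\leq2a\|\Xi\|,\qquad\|\partial_z(\xi\cH\Xi)\|\leq Ca\|\Xi\| .
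\end{equation}
On the unit ball we thus have $|U|+|N(U)|\leq C(\eps+a)$. Since $G$ is affine in $(\cH\Xi,\partial_zU)$, \eqref{walter} shows that the map \eqref{fixedpoint} has Lipschitz constant at most $C(\eps+a)$ on this ball. The image of $0$ has norm at most $C\eps$. We fix $a$ small, depending only on $n$. For small $\eps$ there is then exactly one fixed point in the unit ball of either space, and its norm is at most $C\eps$.

The fixed point in $\mathcal X_\C$ restricts to the one in $\mathcal X_\R$, which is $\partial_\xi U$. So $u$ extends holomorphically to $\{\mathsf d>0\}$, with bound $C\eps$. Cauchy's estimates give \eqref{ubounds} at $z=z_0$ for $|\xi|\leq c_1:=ar_1/2$. The extensions are real at real points. Those obtained from different base points agree, by analytic continuation in $\xi$.

\emph{Step 5: interior points.} Let $\xi_0>0$ and take $L>\xi_0$. Near $\xi_0$, \eqref{fuchs} has the form $\partial_\xi U=\tilde\Psi(\xi,U,\partial_zU)$, with $\tilde\Psi$ holomorphic and affine in $\partial_zU$. Repeat Step 4 with $\xi-\xi_0$ in place of $\xi$, allowing both signs in $\mathcal X_\R$, for the map $\Xi\mapsto\tilde\Psi(\xi,U,\partial_zU)$. By \eqref{walter}, its Lipschitz constant on the ball of radius $K$ is at most $C(K,\xi_0)\,a$, provided $aK$ is small. Choosing first $K$ large and then $a$ small, we see that $u$ is analytic near $(z_0,\xi_0)$.
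\end{proof}

Next we prove the results on weak solutions.

\begin{proof}[Proof of Lemma \ref{oned}]
Let $(a,b)$ be a component of $\{h>0\}$ with $a$ finite. On it put
\[
\Theta=hh''-\tfrac12h'^2,\qquad Z=h'\Bigl(h''-\frac{h'^2}{4h}\Bigr).
\]
Since $\Theta'=\sqrt h\,j$, the limit $\Theta(a+)$ exists. It is zero, for otherwise $h''$ would have a fixed sign and $|h''|\geq c/(y-a)$ near $a$, and $h'$ would be unbounded.

Suppose that $Z<0$ near $a$. Then $h'>0$ and $h'h^{-1/4}$ is decreasing there, so $h'\geq ch^{1/4}$. But also
\[
\tfrac14h'^2\leq|\Theta|\leq\|j\|_{L^2(a,y)}\bigl((y-a)h\bigr)^{1/2},
\]
which is a contradiction as $y\to a$. So $Z\geq0$ along a sequence tending to $a$. By reflection, $Z\leq0$ along a sequence tending to $b$, if $b$ is finite. Now
\[
Z'=h'h'''+h''^2-\frac{3h''h'^2}{4h}+\frac{h'^4}{4h^2}\geq c\,h''^2-C|j|^{4/3}.
\]
Hence $\int_a^bh''^2\leq C\int_a^b|j|^{4/3}$ on bounded components, and $h''$ is square integrable near the finite end of an unbounded one. Both $h'$ and $\Theta$ vanish at the finite ends of each component. Summing over the components gives $h',\Theta\in H^1_{loc}(\R)$ and $\Theta'=\sqrt h\,j$, which is \eqref{flux}.
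\end{proof}

\begin{proof}[Proof of Proposition \ref{bernis}]
\emph{Step 1: square roots.} For compactly supported $0\leq v\in W^{2,p}$ and $2\leq p\leq3$ we have $\|\nabla\sqrt v\|_{2p}^2\leq C\|D^2v\|_p$. This inequality of Lions and Villani \cite{LV95} follows by approximation from H\"older's inequality and the identity
\[
(p-1)\int\frac{|\nabla v|^{2p}}{(v+\delta)^p}=\int\frac{\dv(|\nabla v|^{2p-2}\nabla v)}{(v+\delta)^{p-1}} .
\]
Let $0\leq\zeta\leq1$ be a cut-off between concentric balls $B_1$ and $B_2$. Taking $v=\zeta^2h$ and using the Calder\'on--Zygmund inequality, we get for $h\in W^{2,p}_{loc}$
\begin{equation}\label{LV}
\|\zeta\nabla w\|_{2p}^2+\|D^2(\zeta^2h)\|_p\leq C\bigl(\|\zeta^2q\|_p+\|h\|_{W^{1,p}(B_2)}\bigr),
\end{equation}
uniformly in $p\in[2,3]$. In particular $\nabla w\in L^4_{loc}$.

\emph{Step 2: a chain rule.} Recall that the product rule holds for two functions in $W^{1,1}_{loc}$ if their product and its formal derivative are locally integrable. By \eqref{flux}, $hq\in W^{1,1}_{loc}$. So $q^\delta=hq/(h+\delta)$ is in $W^{1,1}_{loc}$, with
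\[
\nabla q^\delta=\frac{wj}{h+\delta}+\frac{2\delta w\,q\nabla w}{(h+\delta)^2}.
\]
As $\delta\to0$, $q^\delta\to q$ and $w\nabla q^\delta\to j$ almost everywhere, because $q=0$ almost everywhere on $\{h=0\}$. Moreover $|q^\delta|\leq|q|$ and $|w\nabla q^\delta|\leq|j|+|q||\nabla w|$. The last expression remains locally integrable after multiplication by $|\nabla w|$. We differentiate $wq^\delta$ and $G(q^\delta)\nabla h$, and use dominated convergence. This gives $\nabla(wq)=j+q\nabla w$ and
\begin{equation}\label{chain}
\dv\bigl(G(q)\nabla h\bigr)=G(q)\,q+2G'(q)\,j\cdot\nabla w
\end{equation}
for every $G\in C^1(\R)$ with bounded derivative.

\emph{Step 3: gain of integrability.} Suppose that $h\in W^{2,p}_{loc}\cap W^{1,s}_{loc}$, where $2\leq p<s\leq3$ and $\frac1s\geq\frac14+\frac1{4p}$. Let $G(0)=0$ and $G'(\lambda)=\min\{|\lambda|,K\}^{s-2}$. Then
\[
\lambda G\geq\tfrac12\lambda^2G',\qquad(G')^{\frac s{s-2}}\leq\lambda^2G',\qquad|G|^{\frac s{s-1}}\leq\lambda^2G'.
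\]
Test \eqref{chain} with $\zeta^{2s}$. For the finite quantity $I=\int\zeta^{2s}q^2G'(q)$, H\"older's inequality gives
\[
I\leq CI^{\frac{s-2}s}\|j\|_{L^2(B_2)}\|\zeta\nabla w\|_{2p}+CI^{\frac{s-1}s}\|\nabla h\|_{L^s(B_2)} .
\]
Solve for $I$ and let $K\to\infty$. With \eqref{LV} and Young's inequality we obtain
\begin{equation}\label{gain}
\|\zeta^2q\|_s\leq\tfrac12\|\zeta^2q\|_p+C\|j\|_{L^2(B_2)}^{2/3}+C\|h\|_{W^{1,s}(B_2)},
\end{equation}
with $C$ independent of $p$ and $s$. In particular $h\in W^{2,s}_{loc}$.

Put $p_0=2$ and $\frac1{p_{i+1}}=\max\{\frac14+\frac1{4p_i},\frac1{p_i}-\frac1{2n}\}$, so that $p_i\uparrow3$. By Sobolev's embedding and induction, $h\in W^{2,p_i}_{loc}$ for all $i$, and hence $h\in W^{1,3}_{loc}$. Now the last term in \eqref{gain} is bounded along the sequence. Iterating \eqref{gain} gives
\[
\|\zeta^2q\|_3\leq C\|j\|_{L^2(B_2)}^{2/3}+C\|h\|_{W^{1,3}(B_2)} .
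\]
Thus $h\in W^{2,3}_{loc}$ and $w\in W^{1,6}_{loc}$, and \eqref{LV} holds with $p=3$.

\emph{Step 4: absorption.} On any ball we have the interpolation inequality
\begin{equation}\label{ehrling}
\int_{B_\varrho}\Bigl(\frac{|\nabla h|^3}{\varrho^3}+\frac{h^3}{\varrho^6}\Bigr)\leq\delta\int_{B_\varrho}|D^2h|^3+\frac{C_\delta}{\varrho^{2n+6}}\Bigl(\int_{B_\varrho}h\Bigr)^3 .
\end{equation}
Apply Step 3 to $\varrho^{-2}h(z+\varrho\,\cdot)$. For the measure $\nu=(|D^2h|^3+|\nabla w|^6)\,dy$ we find
\begin{equation}\label{simon}
\nu(B_\varrho(z))\leq\delta\,\nu(B_{4\varrho}(z))+C_\delta\,\varrho^{-2n-6}\,\Gamma\qquad\text{whenever }B_{4\varrho}(z)\subset B_{2r},
\end{equation}
where $\delta>0$ is arbitrary and $\Gamma=r^{2n+6}\int_{B_{2r}}|j|^2+(\int_{B_{2r}}h)^3$. We now use Simon's absorption argument \cite{Si97}. Let $\Sigma<\infty$ be the supremum of $\varrho^{2n+6}\nu(B_\varrho(z))$ over all balls with $B_{2\varrho}(z)\subset B_{2r}$. Cover such a ball by a bounded number of balls of radius $\varrho/8$ centered in it, and apply \eqref{simon} to each. This gives $\Sigma\leq C\delta\Sigma+C_\delta\Gamma$, so $\Sigma\leq C\Gamma$. Together with \eqref{ehrling}, this is \eqref{bernisineq}.
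\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
All spaces in this proof are taken over $(0,T)\times B$, for arbitrary balls $B$. By Proposition \ref{bernis}, we have $h,\nabla h,D^2h\in L^3$ and $w,\nabla w\in L^6$. Hence $J=wj\in L^{3/2}$. The formula $h(t)=h_0-\dv\int_0^tJ$ defines a representative which is continuous in time with values in distributions. Let a subscript $\delta$ denote mollification in space. Then
\begin{equation}\label{mollified}
\frac d{dt}\,\frac12\int\eta|\nabla h_\delta|^2=-\int\eta\,j_\delta\cdot w\nabla q_\delta-\int\eta\,(J_\delta-wj_\delta)\cdot\nabla q_\delta-\int J_\delta\cdot\cR h_\delta .
\end{equation}
The last integral converges in $L^1(0,T)$ to $\int J\cdot\cR h$. The middle one tends to zero, because
\[
\|J_\delta-wj_\delta\|_{3/2}\leq C\delta\|\nabla w\|_6\|j\|_2\qquad\text{and}\qquad\delta\|\nabla q_\delta\|_3\to0 .
\]
For the first one we use Friedrichs' commutator lemma (see \cite[Lemma II.1]{DL89}). It states that $\nabla(wq_\delta-(wq)_\delta)$ is bounded in $L^2$ by $C\|\nabla w\|_6\|q\|_3$ and tends to zero in $L^2$. Since $\nabla(wq)=j+q\nabla w\in L^2$, it follows that
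\[
w\nabla q_\delta=\nabla(wq_\delta)-q_\delta\nabla w\to j\qquad\text{in }L^2 .
\]
So the right hand side of \eqref{mollified} converges in $L^1(0,T)$ to that of \eqref{energyid}.

The functions $\int\eta|\nabla h_\delta(t)|^2$ converge for almost every $t$, and therefore uniformly on $[0,T]$. Thus $\nabla h(t)$ is bounded in $L^2_{loc}$ for all $t\in[0,T]$, and the limit is $\int\eta|\nabla h(t)|^2$. This proves \eqref{energyid}. Weak continuity and continuity of these local norms give strong continuity in $H^1_{loc}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cacc}]
Put $\nu(B)=\int_0^t\int_B|j|^2$, and let $\Gamma$ be $r^{2n+6}$ times the right hand side of the assertion, with $C=1$. Let $B_{4\varrho}=B_{4\varrho}(z)\subset B_{2r}$, and use \eqref{energyid} with a cut-off between $B_\varrho$ and $B_{2\varrho}$. The time integral of the last term is at most
\[
C\nu(B_{2\varrho})^{1/2}\Bigl(\int_0^t\!\!\int_{B_{2\varrho}}\frac{h^3}{\varrho^6}\Bigr)^{1/6}\Bigl(\int_0^t\!\!\int_{B_{2\varrho}}|D^2h|^3+\frac{|\nabla h|^3}{\varrho^3}\Bigr)^{1/3}.
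\]
We estimate the middle factor by \eqref{ehrling} and then apply \eqref{bernisineq}. For every $\delta>0$ this yields
\[
\sup_{s\leq t}\int_{B_\varrho}|\nabla h|^2+\nu(B_\varrho)\leq\delta\,\nu(B_{4\varrho})+C_\delta\,\varrho^{-2n-6}\,\Gamma .
\]
In particular \eqref{simon} holds, so $\nu(B_{r/2}(z))\leq Cr^{-2n-6}\Gamma$ for all $z\in B_r$. Insert this into the last inequality with $\varrho=r/8$ and cover $B_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
All balls are centered at $y$. Put $M(r)=r^{-n-2}\sup_{s\leq t}\int_{B_r}h(s)$ and $\kappa(r)=t/r^2$. For $r\geq\sqrt t+\sqrt{h_0(y)}$ we have $\kappa(r)\leq1$, and $h_0+|\nabla h_0|^2\leq Cr^2$ on $B_{4r}$. Corollary \ref{cacc} gives
\[
r^{-n-2}\int_0^t\!\!\int_{B_{2r}}|j|^2\leq C\bigl(1+\kappa(r)M(4r)^3\bigr).
\]
Test the equation with a cut-off between $B_r$ and $B_{2r}$. By the Cauchy--Schwarz inequality,
\[
M(r)\leq C+C\bigl(\kappa(r)M(4r)\bigr)^{1/2}\bigl(1+\kappa(r)M(4r)^3\bigr)^{1/2}\leq C_1\bigl(1+\kappa(r)M(4r)^2\bigr).
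\]
For $\mu=\kappa M$ this reads $\mu(r)\leq C_1\kappa(r)+256\,C_1\mu(4r)^2$. With $\mu_0=1/(512\,C_1)$ we get the implication
\[
\mu(4r)\leq\mu_0\quad\Longrightarrow\quad\mu(r)\leq C_1\kappa(r)+\tfrac12\mu(4r).
\]
Choose $c_2=\mu_0/2$. By \eqref{growth}, $\mu(4^ir)\leq\mu_0$ for all large $i$. If $C_1\kappa(r)\leq\mu_0/2$, downward induction shows that this holds for all $i\geq0$. Iterating the implication then gives $\mu(r)\leq2C_1\kappa(r)$, that is, $M(r)\leq2C_1$. The restriction on $\kappa(r)$ is removed by enlarging $r$ by a fixed factor. The other bounds follow from Corollary \ref{cacc} and \eqref{bernisineq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relative}]
The function
\[
\Phi=\dv(\eta\nabla H)+\eta\chi Q=\eta Q+\nabla\eta\cdot\nabla H
\]
is locally Lipschitz in space and time, so it may be used as a test function. We have
\[
\int\eta e=\frac12\int\eta|\nabla h|^2+\int h\Phi+\frac12\int\eta|\nabla H|^2,\qquad\nabla\Phi=\eta V+\cR H+\chi Q\nabla\eta .
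\]
Since $\chi H=\chi\partial_tH=0$, we also have $\int H\Phi=-\int\eta|\nabla H|^2$ and $\int\Phi\,\partial_tH=-\frac d{dt}\frac12\int\eta|\nabla H|^2$. Hence $\frac d{dt}\frac12\int\eta|\nabla H|^2=-\int H\partial_t\Phi$. Together with \eqref{energyid}, this gives
\[
\frac d{dt}\int\eta e=-\int\eta\,j\cdot(j-wV)-\int wj\cdot S+\int f\,\partial_t\Phi .
\]
Substituting $j=k+wV$, we obtain
\begin{equation}\label{rel1}
\frac d{dt}\int\eta e+\int\eta|k|^2+\int wk\cdot S=-\int\eta\,wk\cdot V-\int hV\cdot S+\int f\,\partial_t\Phi .
\end{equation}
Use \eqref{relflux} with $X=\eta V$, and write $S=g\nabla\eta+\nabla(\nabla\eta\cdot\nabla f)$. The first two terms on the right of \eqref{rel1} add up to
\begin{equation}\label{rel2}
\int\dv(hV)\,(\eta g+\nabla\eta\cdot\nabla f)=\int\dv(hV)\,\dv(\eta\nabla f)-\int\eta\chi Q\,\dv(hV).
\end{equation}
By \eqref{transport}, $\partial_t\Phi=\dv(\eta\nabla\partial_tH)+\eta\chi\partial_tQ-\eta Q\,V\cdot\nabla\chi$. By approximation we may test this identity with $f$, which lies in $L^3(W^{2,3}_{loc})$. Since $f=h$ and $\nabla f=\nabla h$ almost everywhere on $\{H=0\}$, we get
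\begin{equation}\label{rel3}
\begin{split}
\int f\,\partial_t\Phi={}&-\int\dv(HV)\,\dv(\eta\nabla f)+\int\eta\chi Q\,\dv(hV)\\
&+\int\eta\chi h\,(\partial_tQ+|V|^2)+\int\chi Qh\,V\cdot\nabla\eta .
\end{split}
\end{equation}
In the sum of \eqref{rel2} and \eqref{rel3}, the terms $\int\eta\chi Q\,\dv(hV)$ cancel. The terms with $\dv(\eta\nabla f)$ combine to
\begin{align*}
\int\dv(fV)\,\dv(\eta\nabla f)={}&-\int\eta\bigl(\nabla f\cdot D^2Q\,\nabla f+\tfrac12\Delta Q|\nabla f|^2+f\nabla f\cdot\nabla\Delta Q\bigr)\\
&+\frac12\int|\nabla f|^2\,V\cdot\nabla\eta .
\end{align*}
This proves \eqref{re}.
\end{proof}

Finally we prove the two weighted estimates.

\begin{proof}[Proof of Lemma \ref{hardy}]
Suppose $d(y)\leq\sqrt t$. The ball $B=B_{5\sqrt t}(y)$ contains $B'=B_{\sqrt t}(y-4\sqrt t\,e_n)$, on which $d\leq-\sqrt t$ and hence $H=0$. Proposition \ref{apriori} gives $\int_{B'}h\leq Ct^{(n+2)/2}$. By Poincar\'e's inequality,
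\[
\int_Bf^2\leq Ct\int_B|\nabla f|^2+Ct^{-n/2}\Bigl(\int_{B'}h\Bigr)^2\leq Ct\int_Be .
\]
As $t\leq1$, the weight is comparable to a constant on $B$. A covering gives $\int_{\{d\leq\sqrt t\}}\eta f^2\leq CtE$.

On $\{d>0\}$ the weight is comparable to $(1+|y'|+d)^{-3n-10}$, which decreases in $d$ along vertical lines. Hardy's inequality $\int_0^Lv^2/s^2\,ds\leq4\int_0^Lv'^2\,ds$, for $v(0)=0$, holds for every $L$, and therefore with any decreasing weight. Apply it on vertical lines to $v=f\min\{d/\sqrt t,1\}$. We get
\[
\int_{\{d>\sqrt t\}}\eta\,\frac{f^2}{d^2}\leq C\int\eta|\nabla f|^2+\frac Ct\int_{\{0<d<\sqrt t\}}\eta f^2\leq CE .
\]
This proves the first inequality.

For the second one, let $f_\delta$ be the mollification of $f$ at a scale $\delta\leq1$. Then $\int\eta|f-f_\delta|^2\leq C\delta^2E\leq C\delta^2$. Since $f(t)=-\dv\int_0^t(wj-HV)$, Proposition \ref{apriori} with $r=C\jy$ and the Cauchy--Schwarz inequality give $|f_\delta(t,y)|\leq C\delta^{-n-1}\sqrt t\,\jy^{n+2}$. So $\int\eta f^2\leq C(\delta^2+t\delta^{-2n-2})$, and we choose $\delta=t^\sigma$.
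\end{proof}

\begin{proof}[Proof of Lemma \ref{localization}]
Write $\eta_i=\eta\jy^{-i}$, so that $|D^l\eta_i|\leq C\eta_{i+l}$. For almost every $t$ the quantities
\[
\cI=\int\eta_2\,h|D^2f|^2,\qquad\cK=\int\eta_4\,h|\nabla f|^2,\qquad\cM=\int\eta_6\,f_+^3
\]
are finite, and $|\int wk\cdot S|\leq C\cD^{1/2}(\cI+\cK+E)^{1/2}$. So it suffices to prove that, for every $\delta>0$,
\begin{equation}\label{goal}
\cI+\cK\leq\delta\cD+C_\delta\,t^{-1/4}E .
\end{equation}

\emph{Step 1: estimate of $\cK$.} We have $f_+\leq h\leq f_++C\jy^2$. An integration by parts gives
\[
\cK\leq CE+\int\eta_4f_+|\nabla f|^2=CE-\frac12\int\eta_4f_+^2\Delta f+\frac16\int f_+^3\Delta\eta_4\leq C\bigl(E+(\cI\cM)^{1/2}+\cM\bigr).
\]
Let $\Omega$ be $B_1$ with $R=1$, or a dyadic annulus $B_R\setminus B_{R/2}$ with $R\geq2$. Interpolating the $L^2$ norm of $f_+^{3/2}$ between $H^1$ and $L^{2/3}$, we find
\[
\int_\Omega f_+^3\leq\delta R^2\int_\Omega f_+|\nabla f|^2+C_\delta R^{-2n}\Bigl(\int_\Omega f_+\Bigr)^3\leq\delta R^2\int_\Omega h|\nabla f|^2+C_\delta R^2\int_\Omega f^2 .
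\]
In the last step we used $\int_\Omega f_+\leq CR^{n+2}$, which follows from Proposition \ref{apriori}. Summation and Lemma \ref{hardy} give $\cM\leq C\delta\cK+C_\delta E$. Consequently, for every $\delta>0$,
\begin{equation}\label{Kest}
\cK\leq\delta\cI+C_\delta E .
\end{equation}

\emph{Step 2: estimate of $\cI$.} Put $a=\eta_2h$ and $P=\int\Delta f\;\dv(a\nabla f)$. Use \eqref{relflux} with $X=\eta_2\nabla f$, and recall that $\nabla h=\nabla f$ on the dry set. This gives
\begin{equation}\label{Pupper}
P=-\int\eta_2\,wk\cdot\nabla f+\int\chi Q\;\dv(a\nabla f)\leq(\cD\cK)^{1/2}+CE^{1/2}(\cI+\cK+E)^{1/2}.
\end{equation}
On the other hand, the identity $|D^2f|^2-(\Delta f)^2=\dv(D^2f\,\nabla f-\Delta f\,\nabla f)$ shows that
\[
P=\int a(\Delta f)^2+\int\Delta f\,\nabla f\cdot\nabla a=\int a|D^2f|^2+\int D^2f\,\nabla f\cdot\nabla a .
\]
Adding the first expression to twice the second, we get
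\begin{equation}\label{Plower}
3P\geq2\cI+\int Y\cdot\nabla a,\qquad Y=\Delta f\,\nabla f+2D^2f\,\nabla f .
\end{equation}
We split $\nabla a=h\nabla\eta_2+\eta_2\nabla f+\eta_2\nabla H$. The first part contributes at most $C(\cI\cK)^{1/2}$ in absolute value. For the second part we use $Y\cdot\nabla f=\dv(|\nabla f|^2\nabla f)$ and $\nabla f=\nabla h-\nabla H$:
\[
\int\eta_2\,Y\cdot\nabla f=-\int|\nabla f|^2\nabla f\cdot\nabla\eta_2=\int h\;\dv(|\nabla f|^2\nabla\eta_2)+\int|\nabla f|^2\nabla H\cdot\nabla\eta_2 .
\]
By \eqref{Hbounds}, this is at most $C((\cI\cK)^{1/2}+\cK+E)$ in absolute value. For the third part we use $Y=\dv(\nabla f\otimes\nabla f+\frac12|\nabla f|^2\mathrm{Id})$ and again \eqref{Hbounds}:
\[
\Bigl|\int\eta_2\,Y\cdot\nabla H\Bigr|\leq C\int|\nabla(\eta_2\nabla H)|\,|\nabla f|^2\leq Ct^{-1/4}E .
\]
Combining these bounds with \eqref{Pupper}, \eqref{Plower} and Young's inequality, we arrive at
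\[
\cI\leq\delta\cD+C_\delta\cK+Ct^{-1/4}E .
\]
Now apply \eqref{Kest} with a parameter small enough to absorb $C_\delta\cK$. This gives \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG76} M.~S. Baouendi and C. Goulaouic, \emph{Singular nonlinear Cauchy problems}, J. Differential Equations 22 (1976), 268--291.

\bibitem{BCP84} P. B\'enilan, M.~G. Crandall and M. Pierre, \emph{Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. 33 (1984), 51--87.

\bibitem{BBD95} E. Beretta, M. Bertsch and R. Dal Passo, \emph{Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation}, Arch. Rational Mech. Anal. 129 (1995), 175--200.

\bibitem{B96} F. Bernis, \emph{Integral inequalities with applications to nonlinear degenerate parabolic equations}, in: Nonlinear Problems in Applied Mathematics, SIAM, 1996, 57--65.

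\bibitem{BF90} F. Bernis and A. Friedman, \emph{Higher order nonlinear degenerate parabolic equations}, J. Differential Equations 83 (1990), 179--206.

\bibitem{BP96} A.~L. Bertozzi and M. Pugh, \emph{The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions}, Comm. Pure Appl. Math. 49 (1996), 85--123.

\bibitem{CT02} J.~A. Carrillo and G. Toscani, \emph{Long-time asymptotics for strong solutions of the thin film equation}, Comm. Math. Phys. 225 (2002), 551--571.

\bibitem{CET94} P. Constantin, W. E and E.~S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{DGG98} R. Dal Passo, H. Garcke and G. Gr\"un, \emph{On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions}, SIAM J. Math. Anal. 29 (1998), 321--342.

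\bibitem{DL89} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{FK23} M. Fotouhi and H. Koch, \emph{Higher regularity of the free boundary in a semilinear system}, arXiv:2212.13321.

\bibitem{GKO08} L. Giacomelli, H. Kn\"upfer and F. Otto, \emph{Smooth zero-contact-angle solutions to a thin-film equation around the steady state}, J. Differential Equations 245 (2008), 1454--1506.

\bibitem{GLT17} J. Giesselmann, C. Lattanzio and A.~E. Tzavaras, \emph{Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics}, Arch. Ration. Mech. Anal. 223 (2017), 1427--1484.

\bibitem{GP18} M.~V. Gnann and M. Petrache, \emph{The Navier-slip thin-film equation for 3D fluid films: existence and uniqueness}, arXiv:1710.09903.

\bibitem{GW23} M.~V. Gnann and A.~C. Wisse, \emph{Classical solutions to the thin-film equation with general mobility in the perfect-wetting regime}, arXiv:2310.20400.

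\bibitem{G01} G. Gr\"un, \emph{On Bernis' interpolation inequalities in multiple space dimensions}, Z. Anal. Anwendungen 20 (2001), 987--998.

\bibitem{J15} D. John, \emph{On uniqueness of weak solutions for the thin-film equation}, J. Differential Equations 259 (2015), 4122--4171. Statements are numbered as in arXiv:1310.6222.

\bibitem{LT17} C. Lattanzio and A.~E. Tzavaras, \emph{From gas dynamics with large friction to gradient flows describing diffusion theories}, Comm. Partial Differential Equations 42 (2017), 261--290.

\bibitem{LV95} P.-L. Lions and C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I 321 (1995), 1537--1541.

\bibitem{MMT18} M. Majdoub, N. Masmoudi and S. Tayachi, \emph{Uniqueness for the thin-film equation with a Dirac mass as initial data}, Proc. Amer. Math. Soc. 146 (2018), 2623--2635.

\bibitem{MMS09} D. Matthes, R.~J. McCann and G. Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations 34 (2009), 1352--1397.

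\bibitem{S18} C. Seis, \emph{The thin-film equation close to self-similarity}, Anal. PDE 11 (2018), 1303--1342; arXiv:1709.01306.

\bibitem{Si97} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{So65} V.~A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Trudy Mat. Inst. Steklov. 83 (1965), 3--163.

\bibitem{TC26} R. Taranets and M. Chugunova, \emph{Contact-point behaviour and uniqueness of weak solutions to the thin-film equation}, arXiv:2612.00506.

\bibitem{W85} W. Walter, \emph{An elementary proof of the Cauchy--Kowalevsky theorem}, Amer. Math. Monthly 92 (1985), 115--126.

\end{thebibliography}

\end{document}
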